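\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calZ}{\mathcal{Z}}
\newtheorem{defn}{Definition}
\newtheorem{rmk}{Remark}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\title{A Short Proof of the Poisson Approximation for Wilson Loops in Finite Gauge--Higgs Models at Low and High Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adhikari computed Wilson loop expectations to leading order at large $\beta$ for a finite, possibly non-abelian, gauge field coupled to a Higgs boson, both for large and for small Higgs coupling $\kappa$. We give a short, self-contained proof of these results, with smaller error terms. A single lemma, which removes minimal vortices from the loop one edge at a time, serves both regimes. It shows that the holonomy of the loop is close in total variation to a random walk on the gauge group with a Poisson number of steps.
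\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and History}

Wilson \cite{Wilson} introduced lattice gauge theories as discrete models of the fields that bind quarks. Their basic observables are the Wilson loops. When the gauge group is finite and the inverse coupling $\beta$ is large, most plaquettes are flat. The commonest excitation is then the minimal vortex, obtained by changing the field on one edge. One expects that only minimal vortices centered on the loop matter to leading order, and that their number is nearly Poisson.

For pure gauge fields in four dimensions, the leading order was found by Chatterjee \cite{Ch} for $\Z_2$, by Forsstr\"om, Lenells and Viklund \cite{FLV1} for $\Z_n$, and by Cao \cite{Cao} for general finite groups. The abelian Higgs model at large $\kappa$ was treated in \cite{FLV2}. Adhikari \cite{Adh} then allowed a non-abelian gauge group and an unrelated Higgs group, at large and at small $\kappa$. Cluster expansions have since given finer results in abelian cases \cite{For}. The obstacles to such expansions for non-abelian groups are discussed in \cite{AC}. The purpose of this paper is to prove the main theorems of \cite{Adh} by a much shorter route.

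\subsection{Organization of the Paper}

The remainder of the introduction sets up the model and states the two theorems. Section \ref{sec:common} contains what the two regimes share, including the replacement lemma. Section \ref{sec:low} treats low disorder. Section \ref{sec:high} treats high disorder, and Section \ref{sec:decor} adds the correction to the Poisson intensity caused by the Higgs field. No lemma from the papers cited above is used.

\subsection{Preliminary Notation and Discussion}

Let $\Lambda$ be the complex of vertices, edges, plaquettes and higher cells of $\Z^4$ contained in $[-N,N]^4$, and let $|\Lambda|$ be its number of vertices. Distances are measured in the supremum norm. The letter $C$ denotes absolute constants.

A \emph{field} $u$ assigns a group element to each oriented edge, with $u_{yx}=u_{xy}^{-1}$. Its holonomy $u_\gamma$ along a path $\gamma$ is the ordered product of these elements. We write $u_p$ for the holonomy around a plaquette $p$, with a fixed choice of starting point and direction. The plaquette is \emph{flat} if $u_p=1$ and \emph{frustrated} otherwise. Products over edges or plaquettes run over unoriented ones.

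Let $\Gamma=GH$ be a finite group, where $G$ is a nontrivial subgroup and $H$ is a central subgroup. Let $w:G\to(0,1]$ and $v:\Gamma\to(0,\infty)$ be class functions that are invariant under inversion and equal $1$ at the identity. A $G$-valued gauge field $\sigma$ and an $H$-valued Higgs field $\phi$ on the vertices have probability proportional to
\begin{equation}\label{eq:model}
\prod_p w(\sigma_p)\prod_{xy}v(u_{xy}),\qquad\text{where } u_{xy}:=\phi_x\sigma_{xy}\phi_y^{-1}.
\end{equation}
This covers the models of \cite{Adh}. In the main one, $G$ is identified with its image under a faithful unitary representation $\rho$ of dimension $D$, the group $H$ consists of scalar matrices, and
\begin{equation}\label{eq:higgs}
w(g)=e^{-2\beta(D-\operatorname{Re}\Tr g)},\qquad v(a)=e^{-2\kappa(D-\operatorname{Re}\Tr a)}.
\end{equation}
In the toy model of that paper, $\Gamma=G\times H=\Z_2\times\Z_2$ and $v=e^{2\kappa(f-f(1))}$, where $f$ has a strict maximum at the identity. We measure the size of $\beta$ by
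\[
\delta:=\sum_{g\ne1}w(g).
\]

Throughout, $\gamma=e_1\cdots e_n$ is a closed path that uses no edge twice in either direction, and $|\gamma|=n$. Its distance $L$ from the boundary of $\Lambda$ is assumed to satisfy
\begin{equation}\label{eq:L}
L\ge 800\bigl(1+(\log_2\delta)^2\bigr).
\end{equation}
This holds for any fixed loop once $N$ is large. Some such condition is needed, because a boundary edge lies in fewer plaquettes than an interior edge.

\begin{defn}[Minimal vortices]\label{def:vortex}
Let $e$ be an oriented edge away from the boundary. Write $P(e)$ for the six plaquettes containing $e$. The \emph{star} of $e$ is the union of the twelve $3$-cells containing $e$. We call $e$ \emph{vacant} for a field $u$ if
\begin{itemize}
\item in the low disorder regime, $u=1$ on every edge of the star;
\item in the high disorder regime, every plaquette of the star is flat.
\end{itemize}
Let $u^{e,g}$ be $u$ with $u_e$ replaced by $gu_e$. If $e$ is vacant for $u$ and $g\ne1$, we say that $u^{e,g}$ has a \emph{minimal vortex} at $e$ with flux $g$. Let $M$ be the number of edges of $\gamma$ at which the field $u$ of \eqref{eq:model} has a minimal vortex.
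\end{defn}

Given $\lambda:G\setminus\{1\}\to(0,\infty)$ with total mass $|\lambda|$, let $J$ be Poisson with mean $n|\lambda|$. Let $g_1,g_2,\dots$ be independent of $J$ and of each other, with law $\lambda/|\lambda|$. The quantity we estimate is the total variation distance
\[
\Err(\lambda):=d_{TV}\bigl((\sigma_\gamma,M),\,(g_1\cdots g_J,\,J)\bigr).
\]
It controls the Wilson loop $W_\gamma=\Tr\rho(\sigma_\gamma)$ in any unitary representation $\rho$ of dimension $D$. Indeed, put $A=|\lambda|^{-1}\sum_g\lambda(g)\rho(g)$. Then $\E[\rho(g_1\cdots g_J)\mid J]=A^J$ and $\|A\|\le1$, so
\begin{equation}\label{eq:wilson}
\begin{gathered}
|\E W_\gamma-\E\Tr A^J|\le 2D\,\Err(\lambda),\qquad
|\E W_\gamma-\E\Tr A^M|\le 4D\,\Err(\lambda),\\
d_{TV}(M,J)\le\Err(\lambda).
\end{gathered}
\end{equation}
Here $\E\Tr A^J=\Tr\exp(n|\lambda|(A-I))$. The three bounds in \eqref{eq:wilson} are the three kinds of conclusion reached in \cite{Adh}.

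\subsubsection{Previous Work: Polymers, Knots and Stein's Method}

The proof in \cite{Adh} has four main components. At low disorder it splits the Higgs field along its phase boundaries. At high disorder it imports the topological and combinatorial theory of knots from \cite{Cao}, which builds on Szlach\'anyi and Vecserny\'es \cite{SV}. It applies the Chen--Stein method three times, each time with its own conditional estimates. Finally, it decorrelates many vortices simultaneously, which requires a cutoff on their mutual distances.

Here the first component disappears in unitary gauge, a standard change of variables that we apply in the larger group $\Gamma$. The third is replaced by Lemma \ref{lem:replace}, a telescoping sum in the manner of Lindeberg. Its one-edge step is a relative of the resampling in \cite{Ch,FLV1,FLV2}. Since that lemma handles one edge at a time, the fourth component shrinks to a one-edge estimate, proved by Dobrushin's argument \cite{Dob}.

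We keep two ideas: factorizing over knots, from \cite{SV,Cao}, and counting activated edges as defects, from \cite{Adh}. However, we define knots by a merging rule that makes their size and number easy to bound. Its separation condition comes from the multiscale contours of Fr\"ohlich and Spencer \cite{FS}, in a form close to that of Affonso, Bissacot and Maia \cite{ABM}.

\subsection{The Low Disorder Regime: Large $\kappa$}

Put $\varepsilon:=\sum_{a\in\Gamma\setminus\{1\}}v(a)$. In the models above, $\varepsilon\to0$ as $\kappa\to\infty$.

\begin{thm}\label{thm:low}
Suppose $\varepsilon\le10^{-4}$, and let $\lambda(g)=w(g)^6v(g)$. Then
\[
\Err(\lambda)\le10^3\,|\gamma|\,\delta^6\varepsilon^2 .
\]
\end{thm}

For \eqref{eq:higgs} we have $\lambda(g)=e^{-(12\beta+2\kappa)(D-\operatorname{Re}\Tr g)}$. With \eqref{eq:wilson}, this gives Informal Theorem 1 and Theorems 1 and 3 of \cite{Adh}, and their non-abelian extension. (Numbering refers to the arXiv version of 2021.) The hypotheses there imply ours, and the error there is at least of order $|\gamma|\delta^6\max(\delta,\varepsilon^{1/6})$. We do not need $\beta$ to be large.

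\subsection{The High Disorder Regime: Small $\kappa$}

Put $\tau:=\max v/\min v-1$, which tends to $0$ with $\kappa$. Let $\langle\cdot\rangle_1$ denote expectation in the spin model on $\Lambda$ with spins $s_x\in\Gamma$ and weight $\prod_{xy}v(s_xs_y^{-1})$. For a fixed edge $xy$, define
\begin{equation}\label{eq:X}
X(g):=\lim_{N\to\infty}\left\langle\frac{v(s_xgs_y^{-1})}{v(s_xs_y^{-1})}\right\rangle_1 .
\end{equation}
Writing $s_x=\phi_x\eta_x$ with $\eta_x\in G$ identifies this with the Higgs factor $X(g)$ of \cite[Theorem 7]{Adh}.

\begin{thm}\label{thm:high}
Suppose $\delta,\tau\le2^{-37}$.
\begin{itemize}
\item[(a)] If $\lambda(g)=w(g)^6$, then $\Err(\lambda)\le C|\gamma|\delta^6(\delta^4+\tau)$.
\item[(b)] The limit \eqref{eq:X} exists. If $\lambda(g)=w(g)^6X(g)$, then $\Err(\lambda)\le C|\gamma|\delta^{10}$.
\end{itemize}
\end{thm}

With \eqref{eq:wilson}, part (a) gives Theorem 5 of \cite{Adh}, and part (b) gives Informal Theorem 2 and the estimate of $\E W_\gamma$ in Theorem 9. The hypotheses there force $\delta,\tau<10^{-24}$. For fixed $G$, the arguments there bound the errors by terms of order at least $|\gamma|\delta^6\max(\delta,\tau^{1/56})$, and Theorem 9 is proved only for abelian $G$. Our power $\delta^{10}$ is the order of the weight of the smallest non-minimal vortex.

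\begin{rmk}
We have corrected evident misprints in \cite{Adh}: some signs in the exponents of Theorem 7, and the Poisson mean in Theorem 9. That mean is printed as $|\gamma|A$ in our notation, which is negative for $G=\Z_2$, and it should be $|\gamma||\lambda|$. That paper also records intermediate estimates conditioned on auxiliary events of its proof. Those events play no role here.
\end{rmk}

\section{Tools Common to Both Regimes}\label{sec:common}

\subsection{Removing the Higgs Field}

A function $s$ on the vertices acts on fields by the gauge transformation $(s\cdot u)_{xy}=s_xu_{xy}s_y^{-1}$, which conjugates the holonomy of every closed path. We use two elementary facts.
\begin{itemize}
\item[(F1)] If $u$ is flat on a simply connected subcomplex, then $u_{xy}=s_xs_y^{-1}$ there, with $s$ unique up to right multiplication by a constant. One takes $s_x$ to be the holonomy along any path from $x$ to a base vertex. In particular, closed paths in the subcomplex have trivial holonomy.
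\item[(F2)] No $3$-cell has exactly one frustrated face. This is (F1) applied to the disc formed by the other five faces.
\end{itemize}
Extend $w$ and $\lambda$ by zero to $\Gamma$. Since $H$ is central, $G$ is normal in $\Gamma$, and class functions on $G$ extend in this way to class functions on $\Gamma$.

\begin{lem}\label{lem:unitary}
The $\Gamma$-valued field $u$ of \eqref{eq:model} satisfies $u_\gamma=\sigma_\gamma$, and its law is
\[
\mu(u)\propto\prod_pw(u_p)\prod_ev(u_e).
\]
\end{lem}
\begin{proof}
The central factors $\phi_x$ cancel along closed paths, so $u_\gamma=\sigma_\gamma$ and $u_p=\sigma_p\in G$. Conversely, suppose $u_p\in G$ for all $p$. The pairs $(\sigma,\phi)$ that produce $u$ correspond to the solutions $\phi$ of $u_{xy}\equiv\phi_x\phi_y^{-1}$ modulo $G$. By (F1) in the group $\Gamma/G$, there are $|\Gamma/G|\,|H\cap G|^{|\Lambda|}$ solutions. This number does not depend on $u$.
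\end{proof}

From now on we work only with $u$.

\subsection{Minimal Vortices}

A minimal vortex at $e$ frustrates all of $P(e)$. Its flux is unique, because a flat plaquette determines any one of its edges from the other three. To \emph{remove} the vortex is to restore the value of $u_e$ that makes $e$ vacant. Let $\bar u_e$ be this value if $u$ has a minimal vortex at $e$, and let $\bar u_e=u_e$ otherwise. Put $\bar u_\gamma=\bar u_{e_1}\cdots\bar u_{e_n}$.

\begin{lem}\label{lem:local}
Suppose $e$ is vacant for $u$, and let $f$ be a different unoriented edge. Then $u$ and $u^{e,g}$ have the same minimal vortex at $f$, or both have none.
\end{lem}
\begin{proof}
If no $3$-cell contains both edges, then $e$ is not in the star of $f$, and there is nothing to prove. Otherwise $f$ lies in two faces of such a $3$-cell, and one of these does not contain $e$. That face is flat in both fields, so neither has a minimal vortex at $f$.
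\end{proof}

\begin{lem}\label{lem:ten}
Let $F$ be a finite nonempty set of plaquettes of $\Z^4$ such that no $3$-cell has exactly one face in $F$. Then either $|F|\ge10$, or $F=P(e)$ for some edge $e$.
\end{lem}
\begin{proof}
In the dual lattice, $F$ is a set of unit squares such that no edge lies in exactly one of them. Assuming $|F|\le9$, we must show that $F$ is the boundary of a $3$-cube.

Take a direction $j$ parallel to some square of $F$, and call the squares parallel to it vertical. Group them into layers by their height in direction $j$. The lower edges of a nonempty layer form a graph in $\Z^3$ with no vertex of degree one. This graph contains a cycle and is bipartite. So it has at least six edges or is the boundary of a unit square. In the second case call the layer a \emph{tube}.

Each upper edge of the highest layer lies in a non-vertical square of $F$, and so does each lower edge of the lowest layer. Two layers would therefore force $|F|\ge4+4+1+1$. One layer that is not a tube would force $|F|\ge6+2+2$. Hence the vertical squares form a single tube, consisting of four faces of a $3$-cube $c$.

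The same conclusion applies to the other two directions of $c$. Each of the resulting tubes contains two opposite faces of $c$, so it also consists of faces of $c$. Every square in $\Z^4$ is parallel to one of the three directions of $c$. Thus $F$ is the boundary of $c$.
\end{proof}

\subsection{Comparison with a Poisson Random Variable}

Let $V_e$ be the set of fields for which $e$ is vacant. The next lemma holds for either meaning of vacancy.

\begin{lem}[Replacement]\label{lem:replace}
Let $\nu$ be any probability measure on fields, and let $\lambda\ge0$ be a class function on $\Gamma\setminus\{1\}$ with $0<|\lambda|\le1$. Put
\[
r_e:=|\lambda|\,\nu(V_e^c)+\sum_{g\ne1}\sum_{u\in V_e}\bigl|\nu(u^{e,g})-\lambda(g)\nu(u)\bigr| .
\]
Then, under $\nu$,
\[
d_{TV}\bigl((u_\gamma,M),(g_1\cdots g_J,J)\bigr)\le\nu(\bar u_\gamma\ne1)+\sum_{e\in\gamma}r_e+n|\lambda|^2 .
\]
\end{lem}
\begin{proof}
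Let $M_k$ be the number of minimal vortices at $e_{k+1},\dots,e_n$. In the group $\Gamma\times\Z$, define
\[
Y_k:=(\bar u_{e_1}\cdots\bar u_{e_k}u_{e_{k+1}}\cdots u_{e_n},\ M_k).
\]
Then $Y_0=(u_\gamma,M)$ and $Y_n=(\bar u_\gamma,0)$. For $F:\Gamma\times\Z\to[0,1]$, let
\[
TF(y):=(1-|\lambda|)F(y)+\sum_{g\ne1}\lambda(g)F\bigl((g,1)y\bigr),
\]
which again takes values in $[0,1]$.

Fix $k$ and write $e=e_k$. We have $Y_{k-1}=Y_k$ unless there is a minimal vortex at $e$. For $u\in V_e$ and $g\ne1$, Lemma \ref{lem:local} gives
\[
Y_k(u^{e,g})=Y_k(u),\qquad Y_{k-1}(u^{e,g})=(aga^{-1},1)\,Y_k(u),
\]
where $a=\bar u_{e_1}\cdots\bar u_{e_{k-1}}$ is computed from $u$. Therefore
\[
\E F(Y_{k-1})-\E F(Y_k)=\sum_{u\in V_e}\sum_{g\ne1}\nu(u^{e,g})\Bigl[F\bigl((aga^{-1},1)Y_k(u)\bigr)-F\bigl(Y_k(u)\bigr)\Bigr].
\]
Replace $\nu(u^{e,g})$ by $\lambda(g)\nu(u)$, at a cost of at most the second term of $r_e$. Since $\lambda$ is a class function, the conjugation by $a$ drops out of the sum over $g$. What remains is $\E[\mathbf 1_{V_e}(TF-F)(Y_k)]$. Since $|TF-F|\le|\lambda|$, discarding the indicator costs at most the first term of $r_e$. Hence
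\[
|\E F(Y_{k-1})-\E\,TF(Y_k)|\le r_{e_k}.
\]
Apply this to $T^{k-1}F$ and sum over $k$. Since $Y_n=(1,0)$ when $\bar u_\gamma=1$, we get
\[
|\E F(Y_0)-T^nF(1,0)|\le\nu(\bar u_\gamma\ne1)+\sum_{e\in\gamma}r_e .
\]
Finally, $T^nF(1,0)=\E F(g_1\cdots g_{J'},J')$, where $J'$ is an independent binomial variable with parameters $n$ and $|\lambda|$. Le Cam's inequality \cite{LC} states that $d_{TV}(J',J)\le n|\lambda|^2$, which completes the proof.
\end{proof}

\section{The Low Disorder Regime}\label{sec:low}

Assume $\varepsilon\le10^{-4}$, and use the low disorder meaning of vacancy.

\subsection{Bounding the Probability of Large Clusters}

Call two edges adjacent if they lie in a common $3$-cell. Each edge is adjacent to at most $12\cdot11=132$ others. The \emph{clusters} of $u$ are the connected components of $\{e:u_e\ne1\}$. Thus $u$ has a minimal vortex at $e$ exactly when $\{e\}$ is a cluster. For a cluster $K$, let $u^K$ equal $u$ on $K$ and $1$ elsewhere. Call $K$ flat if $u^K$ is flat.

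\begin{lem}\label{lem:cluster}
A given edge lies in a cluster of $m$ edges with probability at most $528^{m-1}\varepsilon^m$. If the edge belongs to $\gamma$ and $m\le L$, it lies in a non-flat cluster of $m$ edges with probability at most $528^{m-1}\varepsilon^m\delta^6$.
\end{lem}
\begin{proof}
There are at most $4^{m-1}$ rooted plane trees with $m$ vertices. Hence at most $(4\cdot132)^{m-1}$ connected sets $K$ of $m$ edges contain the given edge.

Fix such a set $K$ and a field $a$ that differs from $1$ exactly on $K$. A plaquette contains edges of at most one cluster. So on the event that $K$ is a cluster and $u^K=a$, resetting $u$ to $1$ on $K$ removes the factor $\prod_pw(a_p)\prod_{e\in K}v(a_e)$ from the weight. Resetting is injective on this event, so its probability is at most that factor. Summing over $a$ and using $w\le1$ gives $\varepsilon^m$.

In the second case $K$ does not reach the boundary, and we may extend $a$ by $1$ to $\Z^4$ without frustrating new plaquettes. By (F2) and Lemma \ref{lem:ten}, a non-flat $a$ has at least six frustrated plaquettes. They contribute a further factor of at most $\delta^6$.
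\end{proof}

\subsection{Approximation by a Poisson Random Variable}

\begin{proof}[Proof of Theorem \ref{thm:low}]
We apply Lemma \ref{lem:replace} with $\nu=\mu$. Note that $|\lambda|\le\min(\varepsilon,\delta^6\varepsilon)$. For $u\in V_e$ we have exactly $\mu(u^{e,g})=\lambda(g)\mu(u)$. By Lemma \ref{lem:cluster}, each edge differs from $1$ with probability at most $1.06\,\varepsilon$. A star has at most $133$ edges, so $r_e\le141\,\delta^6\varepsilon^2$.

Let $u'$ equal $u$ on the clusters that have at least two edges and contain an edge of $\gamma$, and let $u'=1$ elsewhere. Then $u'_e=\bar u_e$ for $e\in\gamma$. If all these clusters are flat, then $u'$ is flat, and $\bar u_\gamma=1$ by (F1). Hence, by Lemma \ref{lem:cluster} and \eqref{eq:L},
\[
\mu(\bar u_\gamma\ne1)\le n\Bigl(\delta^6\sum_{m\ge2}528^{m-1}\varepsilon^m+\sum_{m>L}528^{m-1}\varepsilon^m\Bigr)\le840\,n\,\delta^6\varepsilon^2 .
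\]
Since $|\lambda|^2\le\delta^6\varepsilon^2$ and $840+141+1<10^3$, the theorem follows.
\end{proof}

\begin{rmk}
This proof works in any dimension $d\ge3$, with $6$ replaced by $2(d-1)$ and with constants depending on $d$. In place of Lemma \ref{lem:ten}, one needs that a non-flat field of finite support frustrates at least $2(d-1)$ plaquettes. No coordinate plane contains exactly one frustrated plaquette, since large loops have trivial holonomy. If there is one with directions $1,2$, then (F2) and finiteness give one with directions $1,j$ or $2,j$ for each $j\ge3$. So $d-1$ different planes contain two each.
\end{rmk}

\section{The High Disorder Regime}\label{sec:high}

From here on, assume $\delta,\tau\le2^{-37}$ and use the high disorder meaning of vacancy.

\subsection{Expansion in Marked Edges}

Write $v=(\min v)(1+h)$, so that $0\le h\le\tau$. Expanding $\prod_e(1+h(u_e))$ shows that $\mu$ is the first marginal of the measure on pairs $(u,\omega)$ with weight
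\[
\prod_pw(u_p)\prod_{e\in\omega}h(u_e).
\]
Here $\omega$ is a set of \emph{marked} edges. The \emph{defect set} $\calD$ consists of the frustrated plaquettes and the marked edges. For a set $Q$ of plaquettes and edges, let $Z(Q)$ be the total weight of the pairs with $\calD=Q$, and put $\Phi(Q)=Z(Q)/Z(\emptyset)$.

\begin{lem}\label{lem:weight}
If $Q$ has $j$ plaquettes and $k$ edges, then $\Phi(Q)\le\delta^j\tau^k$.
\end{lem}
\begin{proof}
By (F1), $Z(\emptyset)=|\Gamma|^{|\Lambda|-1}$. It suffices to show that at most this many fields have prescribed values of all the $u_p$, since we can then sum over those values.

Let $b_1,\dots,b_4$ be the standard basis. Consider the edges $(x,x+b_l)$ with $x_1=\dots=x_{l-1}=-N$. Every vertex except $(-N,\dots,-N)$ is the upper end of exactly one of them, so there are $|\Lambda|-1$. Any other edge $(x,x+b_l)$ has $x_i>-N$ for some $i<l$. It lies in the plaquette with corners $x-b_i$ and $x+b_l$. Order the edges by direction and then by the sum of the coordinates. The other three edges of that plaquette come earlier. So by induction the values $u_p$ and the $|\Lambda|-1$ chosen edges determine $u$.
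\end{proof}

By a \emph{box} we mean a solid cube $B$ with center $z$ a vertex of $\Lambda$ and integer radius $r\ge1$. It may protrude from $\Lambda$. Its \emph{wall} is the subcomplex $S=\partial B\cap[-N,N]^4$. An edge or plaquette of $\Lambda$ is \emph{inner} if it has a vertex in the interior of $B$, and \emph{outer} otherwise. Each edge of an inner plaquette is inner or lies in $S$. Each edge of an outer plaquette is outer.

\begin{lem}\label{lem:factor}
The wall of a box $B$ is empty or simply connected. If the cells of $Q$ lie in the interior of $B$ and the cells of $Q'$ are disjoint from $B$, then
\[
\Phi(Q\cup Q')=\Phi(Q)\Phi(Q').
\]
\end{lem}
\begin{proof}
If $B\subset[-N,N]^4$, then $S$ is a $3$-sphere. Suppose instead that $B$ protrudes and $S\ne\emptyset$. Then for some $i$ exactly one of $z_i\pm r$ lies in $[-N,N]$. Indeed, some coordinate has at most one such value. If it has none, then $r>N$, so no coordinate has two, and some coordinate has one because $S\neq\emptyset$. Sliding points in direction $i$ to this value deformation retracts $S$ onto a convex set.

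To compute $Z(Q\cup Q')$, fix $u$ on the outer edges and sum over the inner edges first. Only fields that are flat on $S$ contribute. The inner sum contains the factors and constraints of the inner cells. It depends only on $Q$ and on the restriction of $u$ to $S$.

By (F1), any two flat restrictions differ by a gauge transformation supported on the vertices of $S$. This transformation permutes the terms of the inner sum and preserves their weights, since no edge of $Q$ touches $S$. So the inner sum is a number $Z_{\rm in}(Q)$, and $Z(Q\cup Q')=Z_{\rm in}(Q)Z_{\rm out}(Q')$. The same holds when either set is replaced by $\emptyset$. Thus $Z(Q\cup Q')Z(\emptyset)=Z(Q)Z(Q')$.
\end{proof}

\subsection{Knots}

The distance between two cells is the distance between their centers. Note that a cell is determined by its center, which lies in $\frac12\Z^4$.

\begin{defn}
Given a set $Q$ of plaquettes and edges, start from its partition into singletons. As long as there are two blocks with
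\[
\operatorname{dist}(K,K')\le4\min(|K|,|K'|)^2,
\]
merge such a pair, chosen by a fixed rule. The final blocks are the \emph{knots of $Q$}. A \emph{knot} is any set that can be assembled from singletons by such mergers.
\end{defn}

\begin{lem}\label{lem:count}
A knot with $m$ cells has diameter at most $2m^2-2$. At most $2^{35(m-1)}$ knots with $m$ cells contain a given cell.
\end{lem}
\begin{proof}
At each merger, join a closest pair of cells of the two blocks by a link. This produces a spanning tree of the knot. We claim that its link lengths $\ell_i$ satisfy
\[
\sum_i\ell_i\le2m^2-2,\qquad\prod_i\ell_i\le\frac{16^{m-1}}{m^2}.
\]
Both hold for $m=1$. Merging blocks of sizes $a\le b$ with $a+b=m$ adds a link of length at most $4a^2$, and
\[
(2a^2-2)+(2b^2-2)+4a^2\le2m^2-2,\qquad
\frac{16^{a-1}}{a^2}\cdot\frac{16^{b-1}}{b^2}\cdot4a^2=\frac{16^{m-1}}{4b^2}\le\frac{16^{m-1}}{m^2}.
\]
This proves the claim and the diameter bound.

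Root the tree at the given cell. The knot is determined by a rooted plane tree together with the doubled displacements $y_1,\dots,y_{m-1}\in\Z^4\setminus\{0\}$ along its links. These satisfy $\prod_i(32/|y_i|)\ge1$. At most $80k^3$ points of $\Z^4$ have norm $k\ge1$, so $\sum_{y\ne0}|y|^{-5}<2^8$. The number of knots is therefore at most
\[
4^{m-1}\Bigl(\sum_{y\ne0}(32/|y|)^5\Bigr)^{m-1}\le2^{35(m-1)}.\qedhere
\]
\end{proof}

For each knot $K$, fix a box $B(K)$ of radius $2|K|^2$ centered at a vertex of one of its cells. Every point of a cell is within $\frac12$ of the cell's center. So Lemma \ref{lem:count} and the stopping condition for the mergers give the following separation property.
\begin{itemize}
\item[(S)] If $K\ne K'$ are knots of the same set and $|K|\le|K'|$, then the cells of $K'$ are disjoint from $B(K)$. The cells of $K$ always lie in the interior of $B(K)$.
\end{itemize}

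\begin{lem}\label{lem:rare}
Let $1\le j\le10$, and let $x$ be a vertex at distance at least $L/2$ from the boundary. With probability at least $1-C\delta^j$, every knot $K$ of $\calD$ with $x\in B(K)$ has fewer than $j$ plaquettes and satisfies $B(K)\subset[-N,N]^4$.
\end{lem}
\begin{proof}
Take any subfamily of the knots of a set $Q$. By (S), Lemma \ref{lem:factor} splits off its smallest member, then the next smallest, and so on. So $\Phi$ is multiplicative over the subfamily. In particular, $\Phi(Q)=\Phi(K)\Phi(Q\setminus K)$ whenever $K$ is a knot of $Q$. The map $Q\mapsto Q\setminus K$ is injective on such sets, and the law of $\calD$ is proportional to $\Phi$. Hence
\[
\mathbb P(K\text{ is a knot of }\calD)\le\Phi(K).
\]

If $|K|=m$ and $x\in B(K)$, then $K$ has a cell whose center is within $2m^2+\frac12$ of $x$. By Lemma \ref{lem:count} there are at most $Cm^82^{35m}$ such knots. By Lemma \ref{lem:weight} each has $\Phi(K)\le2^{-37m}$, and $\Phi(K)\le\delta^j2^{-37(m-j)}$ if it has at least $j$ plaquettes. If $B(K)$ protrudes from $\Lambda$, then $4m^2>L/2$, so $m>10\log_2(1/\delta)$ by \eqref{eq:L}. The probability of failure is thus at most
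\[
C(2^{37}\delta)^j\sum_{m\ge1}m^84^{-m}+C\sum_{m>10\log_2(1/\delta)}m^84^{-m}\le C\delta^j.\qedhere
\]
\end{proof}

\subsection{Identifying the Leading Excitations}

\begin{lem}\label{lem:main}
A plaquette at distance at least $L/2$ from the boundary is frustrated with probability at most $C\delta^6$. Moreover, $\mu(\bar u_\gamma\ne1)\le Cn\delta^{10}$.
\end{lem}
\begin{proof}
\emph{Part 1: Small knots.}
Let $K$ be a knot of $\calD$ with $B(K)\subset[-N,N]^4$ that has between one and nine plaquettes. Two faces of a $3$-cell are within distance $1$, so the frustrated faces of a $3$-cell all belong to the same knot. By (F2) and Lemma \ref{lem:ten}, the plaquettes of $K$ form a set $P(e)$, and no other plaquette of the star of $e$ is frustrated.

Change $u_e$ so that one plaquette of $P(e)$ becomes flat. By (F2), the two faces containing $e$ of any $3$-cell in the star are now both flat or both frustrated. Such pairs connect all of $P(e)$, so the whole star is flat. Thus $u$ has a minimal vortex at $e$.

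In particular, $K$ has six plaquettes. The first claim now follows from Lemma \ref{lem:rare} with $j=6$, applied at a vertex of the given plaquette.

\emph{Part 2: Erasing the other knots.}
Call a knot $K$ of $\calD$ \emph{near} if $B(K)$ contains a vertex of $\gamma$, and \emph{far} otherwise. Apply Lemma \ref{lem:rare} with $j=10$ at every vertex of $\gamma$. By Part 1, outside an event of probability $Cn\delta^{10}$, each near knot has no plaquettes or exactly those of one minimal vortex.

Remove these vortices one after another, as Lemma \ref{lem:local} permits. They include every minimal vortex at an edge of $\gamma$. So the resulting field $u'$ has $u'_e=\bar u_e$ for $e\in\gamma$. Its frustrated plaquettes are those of the far knots.

Let $K$ be a smallest far knot. By (S), $u'$ is flat on the wall of $B(K)$. By Lemma \ref{lem:factor} and (F1), $u'_{xy}=s_xs_y^{-1}$ on the wall. Extend $s$ by $1$ to the interior of $B(K)$, and redefine $u'_{xy}:=s_xs_y^{-1}$ on the inner edges. This makes the inner plaquettes flat, and it changes no outer plaquette and no edge of $\gamma$. Repeat with the remaining far knots in order of size. We end with a flat field that agrees with $\bar u$ on $\gamma$, so $\bar u_\gamma=1$ by (F1).
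\end{proof}

\subsection{Approximation by a Poisson Random Variable}

We apply Lemma \ref{lem:replace} to the gauge average of $\mu$. Let $\nu$ be the law of $s\cdot u$, where $u$ has law $\mu$ and $s$ is independent and uniform. Then
\[
\nu(u)\propto\calZ(u)\prod_pw(u_p),\qquad\text{where }\calZ(u):=\sum_s\prod_ev\bigl((s\cdot u)_e\bigr).
\]
Frustration, vacancy, $M$ and the event $\{\bar u_\gamma\ne1\}$ are gauge invariant, so Lemma \ref{lem:main} holds for $\nu$. Also $(u_\gamma,M)$ has the same law under $\nu$ as under $\mu$. Indeed, $s$ only conjugates $u_\gamma$ by an independent element, and $\mu$ is invariant under conjugating every edge by the same element.

For $u\in V_e$, each plaquette of $P(e)$ has holonomy conjugate to $g^{\pm1}$ in $u^{e,g}$. So
\[
\nu(u^{e,g})=w(g)^6X_{e,u}(g)\,\nu(u),\qquad\text{where }X_{e,u}(g):=\frac{\calZ(u^{e,g})}{\calZ(u)} .
\]
Let $\lambda=w^6\xi$, where $\xi$ is any class function with values in $(0,2]$. Then $|\lambda|\le2\delta^6$, and $\nu(V_e^c)\le C\delta^6$ by Lemma \ref{lem:main}. Lemmas \ref{lem:replace} and \ref{lem:main} therefore give
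\begin{equation}\label{eq:master}
\Err(\lambda)\le Cn\delta^{10}+n\delta^6\max_{e\in\gamma,\;g\ne1}\E_\nu\bigl|X_{e,u}(g)-\xi(g)\bigr| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:high}(a)]
Changing one edge changes each term of $\calZ$ by a factor between $(1+\tau)^{-1}$ and $1+\tau$. So $|X_{e,u}(g)-1|\le\tau$. Take $\xi=1$ in \eqref{eq:master}.
\end{proof}

\section{Decorrelation and the Corrected Intensity}\label{sec:decor}

It remains to show that $X_{e,u}(g)$ is close to $X(g)$ when $u$ is flat around $e$.

\begin{lem}\label{lem:decor}
The limit $X(g)$ exists and does not depend on the edge. It is a class function, and $|X(g)-1|\le\tau$. Let $e=xy$, and suppose that the cube of radius $r\ge0$ centered at $x$ lies in $\Lambda$ and that $u$ is flat on it. Then
\[
|X_{e,u}(g)-X(g)|\le4\cdot2^{-r}.
\]
\end{lem}
\begin{proof}
Let $r\ge1$. By (F1), a gauge transformation equal to $1$ at $x$ makes $u=1$ on the cube. It commutes with $u\mapsto u^{e,g}$ and preserves $\calZ$. So we may assume that $u=1$ on the cube. Then $X_{e,u}(g)$ is the mean of
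\[
U(s):=\frac{v(s_xgs_y^{-1})}{v(s_xs_y^{-1})}\in[1-\tau,1+\tau]
\]
when $s$ has weight $\prod_fv((s\cdot u)_f)$. Condition on the spins outside the interior of the cube. We see that $X_{e,u}(g)$ lies in the interval $I_r$ spanned by the means of $U$ in the spin model on the cube, over all choices of boundary spins. This interval depends on neither $u$ nor $N$, and by lattice symmetry it does not depend on $e$.

We claim that $I_r$ has length at most $4\cdot2^{-r}$. Given its eight neighbors, a spin takes each value with probability at least $(1+\tau)^{-8}/|\Gamma|\ge(1-8\tau)/|\Gamma|$. Take two boundary conditions. Run the two heat-bath dynamics together, resampling the same uniformly chosen interior site in both. Couple the new spins so that they agree if all neighbors agree, and differ with probability at most $8\tau$ otherwise.

This finite Markov chain has a stationary law, whose marginals must be the two Gibbs measures. Let $q_z$ be the probability under this law that the spins at $z$ differ. For interior $z$, stationarity gives
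\[
q_z\le8\tau\sum_{z'\sim z}q_{z'}\le\tfrac12\max_{z'\sim z}q_{z'}.
\]
Iterating gives $q_x,q_y\le2^{-(r-1)}$. The oscillation of $U$ is at most $1$, so the two means differ by at most $q_x+q_y$. This proves the claim.

Taking $u=1$ shows that $\langle U\rangle_1\in I_r$ for all large $N$. So the limit exists, lies in every $I_r$, and is independent of $e$. This gives the stated bound for $r\ge1$, and the case $r=0$ is trivial. Finally, multiplying every spin on the right by $a$ preserves $\langle\cdot\rangle_1$ and replaces $g$ by $aga^{-1}$ in $U$. Hence $X$ is a class function.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}(b)]
For $e=xy$ in $\gamma$, let $R$ be the largest integer $r\le L/2$ such that $u$ is flat on the cube of radius $r$ centered at $x$. If $R=r<\lfloor L/2\rfloor$, then the cube of radius $r+1$ contains a frustrated plaquette. By Lemma \ref{lem:main}, this has probability at most $C(r+1)^4\delta^6$. Lemma \ref{lem:decor} and \eqref{eq:L} now give
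\[
\E_\nu|X_{e,u}(g)-X(g)|\le4\,\E_\nu2^{-R}\le4\cdot2^{-\lfloor L/2\rfloor}+C\delta^6\sum_{r\ge0}(r+1)^42^{-r}\le C\delta^6 .
\]
Take $\xi=X$ in \eqref{eq:master}.
\end{proof}

\end{document}
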